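\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{Multilevel aggregation for non-reversible Markov chains:\\
instability of the classical cycles and a globally convergent cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multilevel aggregation methods for the stationary distribution of a finite, possibly non-reversible, Markov chain. We first show that the classical cycles with three or more levels cannot be made reliable by tuning: whatever the damping, the number of Jacobi or power relaxations and the cycle index, some chain has a stationary distribution which is an unstable fixed point. We then introduce a cycle which freezes the laws of the entrance points of the blocks, instead of the laws inside the blocks. It has no parameter to tune, and costs $O(m+n\log^2 n)$ operations for $n$ states, $m$ transitions and a balanced binary hierarchy. By means of an exact entropy identity, we prove that it converges geometrically for every irreducible chain, every hierarchy and every initial condition. The rate is controlled by Poincar\'e inequalities on the blocks, and is uniform in the separation of the time scales.
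\end{abstract}

\section{Introduction}

Sections~\ref{subsec:setting} and~\ref{subsec:metastability} describe the problem and the principle of aggregation. Section~\ref{subsec:classical} recalls the classical multilevel cycles and the convergence question that they raise. Section~\ref{subsec:entrance} defines the cycle with which we answer it.

\subsection{Setting}
\label{subsec:setting}

Let $\Omega$ be a set of $n\geq 2$ states, and let $q(i,j)\geq 0$, $i\neq j$, be the rates of an irreducible Markov chain on $\Omega$. For a chain in discrete time, these are the off-diagonal entries of the transition matrix. Denote by $\cE$ the set of \textit{transitions}, namely of pairs $e=(i,j)$ with $q(i,j)>0$, and by $m$ its cardinality. We write $q(i,B)=\sum_{j\in B}q(i,j)$ for $i\notin B$, and $q(i)=\sum_{j\neq i}q(i,j)$. The aim is to compute the stationary distribution $\pi$, which is the unique probability vector such that
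\[
q(j)\pi_j=\sum_{i\neq j}\pi_i\,q(i,j),\qquad \forall j\in\Omega .
\]
Equivalently, the \textit{stationary flow} $c_e=\pi_i\,q(i,j)$ is divergence-free:
\begin{equation}\label{eq:divfree}
\sum_{e=(i,j)\in\cE}c_e\,(f_i-f_j)=0,\qquad\forall f\in\IR^\Omega .
\end{equation}
Reversibility is never assumed. For a positive vector $x$ and $B\subset\Omega$, set $x(B)=\sum_{i\in B}x_i$ and
\[
\In_B(x)=\sum_{i\notin B}x_i\,q(i,B),\qquad \Out_B(x)=\sum_{i\in B}x_i\,q(i,\Omega\setminus B).
\]

\subsection{Metastability and aggregation}
\label{subsec:metastability}

If $\Omega$ splits into blocks which the chain rarely leaves, the power and Jacobi methods are slow, since they move mass between blocks at the pace of the rare transitions. \textit{Aggregation} \cite{SA,Tak} decomposes the iterate into its marginal on the blocks and its conditional laws inside the blocks. The conditional laws are frozen, and the marginal is recomputed from the resulting small chain. Relaxation steps then update the conditional laws.

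For this two-level method, local convergence is studied in \cite{MS,EVK}, and nearly decomposable chains in \cite{KMS}. Convergence with sufficiently many relaxation steps is proved in \cite{MM}. We refer to \cite{MMP} for a discussion of these results.

\subsection{The classical multilevel cycles}
\label{subsec:classical}

When the aggregated chain is still large, it is aggregated in turn, as proposed by Horton and Leutenegger \cite{HL}. A \textit{hierarchy} is a sequence $\cP_0,\ldots,\cP_L$ of partitions of $\Omega$, each coarser than the previous one, where $\cP_0$ consists of the singletons and $\cP_L$ has at least two elements. The elements of these partitions are the \textit{blocks}. Seen on the finest level, the algorithm is made of two operations on positive vectors $x$.
\begin{itemize}
\item A \textit{relaxation at level $l$}, with damping $\omega\in(0,1]$, multiplies $x$ on each $B\in\cP_l$ by
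\[
1+\omega\,\frac{\In_B(x)-\Out_B(x)}{\Out_B(x)}\quad\text{(Jacobi)},
\qquad\text{or}\qquad
1+\omega\,\frac{\In_B(x)-\Out_B(x)}{x(B)}\quad\text{(power)}.
\]
The second choice is meant for chains in discrete time.
\item The \textit{exact solve} multiplies $x$ on each $B\in\cP_L$ by a constant, in such a way that the total mass is preserved and $\In_B=\Out_B$ for all $B\in\cP_L$.
\end{itemize}
The cycle at level $L$ is the exact solve. The cycle at level $l<L$ consists of $\nu_1$ relaxations at level $l$, then $\gamma$ cycles at level $l+1$, then $\nu_2$ relaxations at level $l$. The \textit{classical cycle} is the cycle at level $0$, followed by normalization. It has $L+1$ levels, and is a V-cycle for $\gamma=1$ and a W-cycle for $\gamma=2$.

These methods and their refinements perform well in practice \cite{DS}, but little is proved about them. The convergence theorem of Buchholz and Dayar \cite{BD} requires a number of relaxations that depends on the chain. Pultarov\'a and Marek \cite{PM} computed the linearization of the cycle, and observed that two-level convergence and multilevel convergence are unrelated. Examples of divergence for particular parameters are given in \cite{PM,Pul}. To our knowledge, the following question has remained open.

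\begin{quote}
\textit{Is there a multilevel aggregation cycle, with parameters fixed once and for all, for which the stationary distribution is globally asymptotically stable for every irreducible chain and every hierarchy?}
\end{quote}

We show that no choice of $\omega,\nu_1,\nu_2,\gamma$ gives such a cycle, and that one is obtained by freezing other conditional laws.

\subsection{The entrance-law cycle}
\label{subsec:entrance}

From now on, a block which occurs in several partitions is counted once. The \textit{parent} $J^+$ of a block $J$ is the smallest block strictly containing $J$, or $\Omega$ if there is none. For $i\neq j$, let $J(i,j)$ be the largest block which contains $j$ and not $i$. Thus $J(i,j)=J$ if and only if $j\in J$ and $i\in J^+\setminus J$.

The \textit{entrance set} $\partial J$ is the set of states $j\in J$ such that $q(i,j)>0$ for some $i\in J^+\setminus J$. Let $\cJ$ be the set of blocks with $\partial J\neq\emptyset$. A positive vector $x$ defines, for each $J\in\cJ$, an entrance flow and an \textit{entrance law}:
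\[
F_J[x]=\sum_{i\in J^+\setminus J}x_i\,q(i,J),\qquad
\xi_J[x](j)=\frac{1}{F_J[x]}\sum_{i\in J^+\setminus J}x_i\,q(i,j).
\]
Call a family $\xi=(\xi_J)_{J\in\cJ}$ \textit{admissible} if each $\xi_J$ is a probability vector on $J$ whose support is $\partial J$. This is the case for $\xi[x]$. An admissible family defines an \textit{auxiliary chain} on $\Omega$, with rates
\begin{equation}\label{eq:aux}
q^\xi(i,j)=q(i,J)\,\xi_J(j),\qquad J=J(i,j),
\end{equation}
the rate being zero if $J\notin\cJ$. In words, the auxiliary chain chooses which block to enter as the true chain does, and then draws its entrance point afresh from $\xi_J$. Starting from an admissible $\xi^0$, the \textit{entrance-law cycle} is
\begin{equation}\label{eq:cycle}
\left\{\begin{array}{rcl}
x^k&=&\text{the stationary distribution of } q^{\xi^k},\\[2pt]
\xi^{k+1}&=&\tfrac12\left(\xi^k+\xi[x^k]\right).
\end{array}\right.
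\end{equation}
The auxiliary chain has $n$ states, but we will see that it is solved exactly by one sweep from the fine levels to the coarse ones, and one sweep back.

Iterating on entrance laws, for a single partition, is the principle of non-equilibrium umbrella sampling \cite{WBD,VV}. The rates \eqref{eq:aux} form a hierarchical matrix in the sense of \cite{Hac}, with off-diagonal blocks of rank one. Our analysis uses the two-scale entropy technique, in which the error is measured by the entropy of conditional laws and the estimate is closed by functional inequalities for these laws. This technique is applied to adaptive biasing methods in \cite{LRS}, and to non-gradient forces in \cite{LMM}, where a divergence-free drift drops out of an entropy balance as it does here.

\medskip
\noindent\textbf{Outline of this paper.} Section~\ref{sec:results} gives some notation and states the results. Section~\ref{sec:instability} proves the instability of the classical cycles. Section~\ref{sec:cost} explains how the auxiliary chain is solved. Section~\ref{sec:convergence} contains the entropy identity and the convergence proofs.

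\section{Main results}
\label{sec:results}

\subsection{Relative entropy and preliminary inequalities}

For two probability vectors with the same support, let $\mathcal H(\mu|\mu')=\sum_j\mu(j)\ln(\mu(j)/\mu'(j))$. Write $\xi^*=\xi[\pi]$ and $C_J=F_J[\pi]$, and let $\IE_J$ and $\Var_J$ be the mean and the variance under $\xi_J^*$. For every family $(h_J)$ of functions,
\begin{equation}\label{eq:regroup}
\sum_{J\in\cJ}C_J\,\IE_J[h_J]=\sum_{e=(i,j)\in\cE}c_e\,h_{J(e)}(j).
\end{equation}
The error on the entrance laws and the error on the iterate are measured respectively by
\[
H(\xi)=\sum_{J\in\cJ}C_J\,\mathcal H(\xi_J^*|\xi_J),\qquad
D(x)=\sum_{e=(i,j)\in\cE}c_e\,\Lambda\!\left(\ln\frac{x_i}{\pi_i}-\ln\frac{x_j}{\pi_j}\right),
\]
where $\Lambda(t)=\min(t^2,|t|)$. Note that the exact law is the \textit{first} argument of the relative entropy.

Set $\psi(t)=\mathrm e^t-1-t$. We will use the inequalities
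\begin{equation}\label{eq:elementary}
\psi(t)\geq\frac{\Lambda(t)}{3},\qquad
\ln\cosh\frac t2\geq\frac{\Lambda(t)}{9},\qquad
\Lambda(t_1+\cdots+t_r)\leq r\sum_{s=1}^r\Lambda(t_s).
\end{equation}
For $|t|\leq 1$, the first two follow from $\psi(t)\geq t^2/2+t^3/6$ and $\ln\cosh u\geq u^2/2-u^4/12$. They extend to $|t|>1$ by convexity. The third is the Cauchy--Schwarz inequality if all $|t_s|\leq1$, and follows from $|t_1+\cdots+t_r|\leq r\max_s|t_s|$ otherwise.

The rates of convergence involve two constants. The first is
\[
p=\min\{\xi_J^*(j)\,:\,J\in\cJ,\ j\in\partial J\}.
\]
For the second, choose for each $J\in\cJ$ a set $\cE_J\subset\cE$ and a constant $K_J\geq0$ such that
\begin{equation}\label{eq:poincare}
C_J\,\Var_J(f)\leq K_J\sum_{e=(i,j)\in\cE_J}c_e\,(f_i-f_j)^2,\qquad\forall f\in\IR^\Omega,
\end{equation}
and set
\[
K=\max_{e\in\cE}\ \sum_{J\,:\,e\in\cE_J}K_J .
\]
By irreducibility, \eqref{eq:poincare} always holds with $\cE_J=\cE$ and a finite $K_J$. For a well-chosen hierarchy, one takes for $\cE_J$ the transitions inside $J$.

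\subsection{Precise statements of the results}

We begin with the classical cycles. Write $\nu=\nu_1+\nu_2$.

\begin{theo}\label{thm:unstable}
Let $\omega\in(0,1]$, $\nu\geq1$, $\gamma\geq1$ and $L\geq1$, and assume that $L\geq2$ or $\nu\geq2$. There exist an irreducible chain in discrete time and a hierarchy $\cP_0,\ldots,\cP_L$ such that, for both the Jacobi and the power relaxation, the derivative of the classical cycle at $\pi$ has an eigenvalue of modulus greater than $1$. In particular, $\pi$ is an unstable fixed point.
\end{theo}

\begin{rem}
By continuity, the conclusion holds on an open set of transition matrices, hence for some matrices with positive entries. The theorem does not cover Gauss--Seidel sweeps, which are used in \cite{HL} and depend on an ordering of the states.
\end{rem}

The other results concern the entrance-law cycle. Let us first check that it is well defined and consistent.

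\begin{lem}\label{lem:balance}
If $\xi$ is admissible, then $q^\xi$ is irreducible, and its stationary distribution $x$ is characterized by
\begin{equation}\label{eq:balance}
q(j)\,x_j=\sum_{J\in\cJ\,:\,j\in J}F_J[x]\,\xi_J(j),\qquad\forall j\in\Omega .
\end{equation}
If $\xi=\xi^*$, then $x=\pi$.
\end{lem}

\begin{proof}
Since $q(i,j)>0$ implies $q^\xi(i,j)>0$, the auxiliary chain is irreducible. For fixed $i$, the blocks $J(i,j)$ partition $\Omega\setminus\{i\}$, so that the total rate out of $i$ is still $q(i)$. The flow into $j$ is the right-hand side of \eqref{eq:balance}. For $x=\pi$ and $\xi=\xi^*$, this flow equals $\sum_{i\neq j}\pi_i\,q(i,j)=q(j)\pi_j$.
\end{proof}

The cost of a cycle depends on the \textit{width} $w=\max_{i\in\Omega}\#\{J: i\in J^+\}$ of the hierarchy. If every parent has at most $b$ children, then $w\leq b(L+1)$.

\begin{prop}\label{prop:cost}
Once the blocks $J(e)$, $e\in\cE$, have been listed, one step of \eqref{eq:cycle} can be carried out with $O(m+nw^2)$ additions, multiplications and divisions of non-negative numbers.
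\end{prop}

The next theorem answers the question of Section~\ref{subsec:classical}.

\begin{theo}\label{thm:global}
For every irreducible chain, every hierarchy and every admissible $\xi^0$, the iterates \eqref{eq:cycle} satisfy
\begin{equation}\label{eq:decrease}
H(\xi^{k+1})+\frac1{27}\,D(x^k)\leq H(\xi^k),\qquad\forall k\geq0 .
\end{equation}
As a consequence, $x^k\to\pi$ and $\xi^k\to\xi^*$, and the fixed point $\xi^*$ is globally asymptotically stable.
\end{theo}

The convergence is geometric from the first step on.

\begin{theo}\label{thm:rate}
In the setting of Theorem~\ref{thm:global}, for all $k\geq0$,
\[
H(\xi^{k+1})\leq\left(1-\frac{p}{54(1+8K)}\right)H(\xi^k).
\]
Moreover, for all sufficiently large $k$,
\[
H(\xi^{k+1})\leq\left(1-\frac{1}{18(1+8K)}\right)H(\xi^k).
\]
\end{theo}

Since $D(x^k)\leq27H(\xi^k)$, the error on the iterate decays at the same rates.

\begin{rem}\label{rem:local}
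The constant $K$ compares, block by block, the rate of entrance with the rate of internal mixing. Let $\theta_J=\max_{j\in\partial J}C_J\,\xi_J^*(j)/\pi_j$, and suppose that $\rho_J>0$ satisfies
\[
\rho_J\min_{a\in\IR}\sum_{j\in J}\pi_j(f_j-a)^2\leq\sum_{e=(i,j)\in\cE,\ i,j\in J}c_e\,(f_i-f_j)^2,\qquad\forall f\in\IR^\Omega .
\]
Since $C_J\Var_J(f)\leq\theta_J\sum_{j\in J}\pi_j(f_j-a)^2$ for all $a$, one can take $K_J=\theta_J/\rho_J$, and $K_J=0$ for singletons. Hence
\[
K\leq\max_{i\in\Omega}\sum_{J\in\cJ\,:\,i\in J,\ |J|>1}\frac{\theta_J}{\rho_J}.
\]
When these sums are bounded, the asymptotic rate depends neither on the number of states, nor on the number of levels, nor on the mixing time of the whole chain.
\end{rem}

Finally, we consider the situation for which multilevel methods are designed, with one time scale per level. For $i\neq j$, let $l(i,j)$ be the largest $l$ such that $i$ and $j$ lie in different blocks of $\cP_l$.

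\begin{cor}\label{cor:scales}
Fix a hierarchy, and rates $r$ whose restrictions to $\Omega$ and to each block are irreducible. There exists $C>0$ such that the following holds for all $1=\varepsilon_0\geq\varepsilon_1\geq\cdots\geq\varepsilon_L>0$ and all $\eta\in(0,1)$. If $q(i,j)=\varepsilon_{l(i,j)}\,r(i,j)$ and $\xi^0=\xi[u]$, with $u$ the uniform vector, then
\[
\max_{i\in\Omega}\left|\ln\frac{x^k_i}{\pi_i}\right|\leq\eta,\qquad\forall k\geq C\ln\frac{2}{\eta\,\varepsilon_L}.
\]
\end{cor}

\begin{rem}
The hierarchy is an input of the method. With a poor one, Theorem~\ref{thm:global} still applies but $K$ may be large. We therefore claim no improvement on the worst-case running time of the randomized directed Laplacian solvers \cite{CKKPPRS,JSSTZ}, which rely on spectral sparsification instead of aggregation.
\end{rem}

\section{Instability of the classical cycles}
\label{sec:instability}

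In Section~\ref{subsec:family} we construct chains with a slowly rotating and very weakly damped mode. In Section~\ref{subsec:proof-unstable} we show that the cycle shifts the phase of this mode by enough to turn the damping into growth.

\subsection{A family of chains}
\label{subsec:family}

Let $N\geq2^{L+2}$ be a power of two, let $\varsigma\in\{-1,1\}$, and let $\tau,\delta>0$ satisfy $\tau(1+\delta)<1$. Let $W$ be the transition matrix on $\IZ_3\times\IZ_N$ which moves from $(s,k)$ to $(s+1,k)$ with probability $\tau$, to $(s,k+\varsigma)$ with probability $\tau\delta$, and otherwise stays. On $\Omega=\IZ_3\times\IZ_N\times\{-1,1\}$, set
\[
q\big((z,\sigma),(z',-\sigma)\big)=W(z,z'),
\]
all other entries being zero. The matrix $q$ is doubly stochastic, and it is irreducible because $W$ is irreducible with a positive diagonal. Hence $\pi$ is uniform. The blocks of $\cP_1$ are
\[
B_{k,\sigma}=\{(s,\,k+sN/4,\,\sigma)\,:\,s=0,1,2\}.
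\]
For $l\geq2$, a block of $\cP_l$ is the union of the $B_{k,\sigma}$ with a given $\sigma$ and with $k$ in a given class modulo $N/2^{l-1}$.

We write perturbations of $\pi$ as $x=\pi(1+u)$, and consider the space $\mathcal S\simeq\IC^3$ of functions
\[
u(s,k,\sigma)=v_s\,\mathrm e^{2\pi\ii k/N},\qquad v\in\IC^3 ,
\]
where $\pi$ in the exponent is the usual constant. Let $(Uv)_s=v_{s-1}$, and set
\[
\alpha=\omega\tau,\qquad \zeta=1-\mathrm e^{-2\pi\ii\varsigma/N},\qquad A_\delta=I-U+\delta\zeta I,
\]
\[
\one=(1,1,1)^\top,\qquad\varphi=(1,-\ii,-1)^\top,\qquad \Pi=\tfrac13\varphi\varphi^* .
\]
For $A=A_0$, one checks that
\begin{equation}\label{eq:numbers}
A\one=0,\qquad \one^*A=0,\qquad\varphi^*\one=\ii,\qquad\varphi^*A\varphi=4-2\ii .
\end{equation}

\begin{lem}\label{lem:linear}
The derivative at $\pi$ of each operation of the classical cycle leaves $\mathcal S$ invariant, and acts on it as follows:
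\begin{itemize}
\item[(i)] a relaxation at level $0$, as $X=I-\alpha A_\delta$;
\item[(ii)] a relaxation at level $1$, as $Y=I-\alpha\Pi A_\delta$;
\item[(iii)] the exact solve when $L=1$, as $I-GA_\delta$, where $G=\varphi\varphi^*/(\varphi^*A_\delta\varphi)$;
\item[(iv)] any operation at a level $l\geq2$, and the normalization, as the identity.
\end{itemize}
\end{lem}

\begin{proof}
For $i\in\Omega$, let $(Ru)(i)=u(i)-\sum_ju(j)\,q(j,i)$. Then
\[
\In_B(x)-\Out_B(x)=-\frac1n\sum_{i\in B}(Ru)(i),
\]
and $R$ acts on $\mathcal S$ as $\tau A_\delta$. Averaging over the blocks of $\cP_1$ acts on $\mathcal S$ as $\Pi$.

No transition joins two states of a same block of $\cP_0$ or $\cP_1$, so that $\Out_B(x)=x(B)$ for these blocks. The two relaxations thus coincide at levels $0$ and $1$, and their derivative subtracts from $u$ the block average of $\omega Ru$. This gives (i) and (ii).

The derivative of the exact solve is $u\mapsto u+h$, where $h$ is constant on the blocks of $\cP_L$, has zero sum, and is such that $R(u+h)$ has zero sum on each of these blocks. These conditions determine $h$, since the aggregated chain is irreducible. For $L=1$ they are satisfied by $h=-GA_\delta v$, which gives (iii).

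A block of level $l\geq2$ is invariant under $k\mapsto k+N/2$, whereas the functions of $\mathcal S$ change sign under this shift. Hence $u$ and $Ru$ have zero sum on such a block, and on $\Omega$. This gives (iv).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unstable}}
\label{subsec:proof-unstable}

\begin{proof}
By Lemma~\ref{lem:linear}, the derivative of the cycle acts on $\mathcal S$ as $X^{\nu_2}ZX^{\nu_1}$. Here $Z=Y^\kappa$ with $\kappa=\gamma\nu$ if $L\geq2$, and $Z=I-GA_\delta$ if $L=1$. This matrix has the same eigenvalues as $T(\delta)=X^\nu Z$. We can write
\[
T(\delta)=I-B(\delta)A_\delta,
\]
where $B$ is the smooth function of $\delta$ given, with $S=\alpha\sum_{r<\nu}X^r$, by
\[
B(\delta)=S+\alpha X^\nu\sum_{r<\kappa}Y^r\,\Pi\quad\text{if }L\geq2,
\qquad
B(\delta)=S(I-A_\delta G)+G\quad\text{if }L=1 .
\]
The matrix $B(0)$ depends neither on $N$ nor on $\varsigma$.

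\medskip
\noindent\textbf{Step 1:} Let us show that it suffices to find $\tau\in(0,1)$ such that $B(0)$ is invertible and
\[
M=\one^*B(0)^{-1}\one\notin\IR .
\]
In that case, the kernel of $I-T(0)=B(0)A$ is spanned by $\one$, and $\one^*B(0)^{-1}$ is a left null vector. Since $M\neq0$, the eigenvalue $1$ of $T(0)$ is algebraically simple. It continues into a smooth eigenvalue $\mu(\delta)$ of $T(\delta)$. As $T'(0)\one=-\zeta B(0)\one$, one has
\[
\mu'(0)=\frac{\one^*B(0)^{-1}T'(0)\one}{M}=-\frac{3\zeta}{M},
\qquad
|\mu(\delta)|^2=1-6\delta\,\mathrm{Re}\frac{\zeta}{M}+O(\delta^2).
\]
As $N\to\infty$, $\zeta/|\zeta|$ tends to $\varsigma\ii$. Since $M$ is not real, we can choose $\varsigma$ and $N$ so that $\mathrm{Re}(\zeta/M)<0$. Then $|\mu(\delta)|>1$ for small $\delta>0$.

In the next two steps, $\delta=0$ and $\alpha=\omega\tau$ tends to $0$.

\medskip
\noindent\textbf{Step 2:} Suppose that $L\geq2$. Then $B(0)=\alpha\left(B_0-\alpha B_1+O(\alpha^2)\right)$, with
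\[
B_0=\nu I+\kappa\Pi,\qquad
B_1=\frac{\nu(\nu-1)}2A+\nu\kappa A\Pi+\frac{\kappa(\kappa-1)}2\Pi A\Pi .
\]
The matrix $B_0$ is Hermitian positive definite, so that $B(0)$ is invertible for small $\alpha$. Let $y=\Pi\one=\ii\varphi/3$ and $z=B_0^{-1}\one$. One has
\[
z=\frac1\nu\left(\one-\frac{\kappa}{\nu+\kappa}\,y\right),\qquad \Pi z=\frac{y}{\nu+\kappa},\qquad
M=\frac{\one^*z}{\alpha}+z^*B_1z+O(\alpha),
\]
and $\one^*z$ is real. By \eqref{eq:numbers},
\[
z^*B_1z=\frac{y^*Ay}{(\nu+\kappa)^2}\left(\frac{\kappa^2(\nu-1)}{2\nu}-\kappa^2+\frac{\kappa(\kappa-1)}2\right)
=-\frac{\kappa}{2\nu(\nu+\kappa)}\cdot\frac{4-2\ii}{9}.
\]
Therefore $\mathrm{Im}\,M=\kappa/(9\nu(\nu+\kappa))+O(\alpha)$, which is not zero for small $\alpha$.

\medskip
\noindent\textbf{Step 3:} Suppose that $L=1$ and $\nu\geq2$. For small $\alpha$, the matrix $S$ is invertible and
\[
\alpha\nu\,\varphi^*S^{-1}\varphi=3+\alpha(\nu-1)(2-\ii)+O(\alpha^2)\neq0 .
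\]
Let us solve $B(0)z=g$. Write $Gz=\beta\varphi$ and $z'=z-\beta A\varphi$. Then $\varphi^*z'=0$ and $Sz'+\beta\varphi=g$, so that
\[
\beta=\frac{\varphi^*S^{-1}g}{\varphi^*S^{-1}\varphi},\qquad z'=S^{-1}(g-\beta\varphi).
\]
In particular $g=0$ implies $z=0$, and $B(0)$ is invertible. Now take $g=\one$. Since $S\one=\alpha\nu\one$, $\one^*S=\alpha\nu\one^*$ and $\one^*z=\one^*z'$, we get
\[
M=\frac1{\alpha\nu}\left(3-\frac1{\alpha\nu\,\varphi^*S^{-1}\varphi}\right),
\qquad
\mathrm{Im}\,M=-\frac{\nu-1}{9\nu}+O(\alpha).
\]
This is not zero for small $\alpha$, which concludes the proof.
\end{proof}

\section{Solution of the auxiliary chain}
\label{sec:cost}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
Given $x^k$, the family $\xi^{k+1}$ is obtained in $O(m)$ operations. It remains to compute the stationary distribution of $q^\xi$ for an admissible $\xi$.

\medskip
\noindent\textbf{Step 1:} Add to $\Omega$ a new vertex $[J]$ for each $J\in\cJ$, and consider the chain with rates
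\[
a(i,[J])=q(i,J)\quad\text{for } i\in J^+\setminus J,\qquad a([J],j)=\xi_J(j)\quad\text{for } j\in\partial J .
\]
Every parent has at least two children, so that this chain has at most $3n$ vertices. It has at most $2m$ transitions. It is irreducible, since each $(i,j)\in\cE$ gives a path $i\to[J(i,j)]\to j$ and each new vertex lies on such a path.

Let $z$ be a stationary measure, and $x$ its restriction to $\Omega$. The balance equation at $[J]$ reads $z_{[J]}=F_J[x]$. The balance equation at $j\in\Omega$ is then \eqref{eq:balance}. Hence $x$, once normalized, is the vector that we are looking for.

\medskip
\noindent\textbf{Step 2:} We compute $z$ by the subtraction-free elimination of \cite{GTH}. To remove a vertex $u$, with current total rate $a(u)=\sum_{v\neq u}a(u,v)$, one adds $a(v,u)a(u,v')/a(u)$ to $a(v,v')$ for all remaining vertices $v\neq v'$. The new chain is irreducible, and the restriction of $z$ is stationary for it. When a single vertex is left, the removed values are recovered in reverse order from $z_u=\sum_vz_v\,a(v,u)/a(u)$.

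We first remove the states of $\Omega$. We then remove the vertices $[J]$ by decreasing depth, the depth of $J$ being the number of blocks which strictly contain it. Call two vertices neighbours if there is a transition between them in one direction or the other.

The neighbours of a state $i$ are vertices $[J]$ with $i\in J^+$. There are at most $w$ of them, and their parents are nested. Thus, once the states are removed, any two neighbours $[J]$ and $[J']$ have nested parents. Suppose that this property holds, and let $[J]$ be a remaining vertex of maximal depth. Each of its neighbours $[J']$ satisfies $J'^+\supset J^+$. There are therefore at most $w$ of them, their parents are nested, and the property still holds after $[J]$ is removed.

Each removal thus involves at most $w$ neighbours. They can be stored in a table of length $w$, by numbering the blocks $J$ such that $i\in J^+$ by increasing depth, with siblings in a fixed order. The number given to $J$ does not depend on $i$. The total cost is $O(m+nw^2)$.
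\end{proof}

\section{Long-time convergence}
\label{sec:convergence}

Section~\ref{subsec:intermediate} contains the entropy identity and two functional inequalities. Theorem~\ref{thm:global}, Theorem~\ref{thm:rate} and Corollary~\ref{cor:scales} are proved in Sections~\ref{subsec:proof-global}, \ref{subsec:proof-rate} and~\ref{subsec:proof-cor} respectively.

Throughout this section, $\xi$ is admissible, $x$ is the stationary distribution of $q^\xi$, and $\xi'=(\xi+\xi[x])/2$. For $i\in\Omega$, $J\in\cJ$ and $j\in\partial J$, we set
\[
f_i=\ln\frac{x_i}{\pi_i},\qquad
a_J(j)=\ln\frac{F_J[x]\,\xi_J(j)}{C_J\,\xi^*_J(j)},\qquad
b_J(j)=\ln\frac{F_J[x]\,\xi_J[x](j)}{C_J\,\xi^*_J(j)} .
\]
Thus $a_J$ and $b_J$ are the logarithmic errors on the flow entering $J$, respectively after and before the entrance point is redrawn. For $e=(i,j)\in\cE$, we write $a_e=a_{J(e)}(j)$ and $b_e=b_{J(e)}(j)$.

\subsection{Intermediate results}
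\label{subsec:intermediate}

\begin{lem}[Entropy identity]\label{lem:identity}
One has
\[
H(\xi)-H(\xi')=\sum_{e=(i,j)\in\cE}c_e\left(\frac12\psi(f_i-b_e)+\ln\cosh\frac{b_e-a_e}2+\frac12\psi(a_e-f_j)\right).
\]
\end{lem}

\begin{proof}
The factor $F_J[x]$ is the same in $a_J$ and $b_J$, so that $\xi'_J/\xi_J=(1+\mathrm e^{b_J-a_J})/2$. By \eqref{eq:regroup},
\[
H(\xi)-H(\xi')=\sum_{e}c_e\ln\frac{1+\mathrm e^{b_e-a_e}}2
=\sum_ec_e\left(\ln\cosh\frac{b_e-a_e}2+\frac{b_e-a_e}2\right).
\]
Since the stationary flow is divergence-free, \eqref{eq:divfree} gives
\begin{equation}\label{eq:split}
\sum_ec_e\,(b_e-a_e)=\sum_{e=(i,j)}c_e\,(b_e-f_i)+\sum_{e=(i,j)}c_e\,(f_j-a_e).
\end{equation}

Fix $J\in\cJ$ and $j\in\partial J$, and consider the transitions $e=(i,j)$ with $J(e)=J$. Over these, $\sum c_e=C_J\,\xi_J^*(j)$ and $\sum c_e\mathrm e^{f_i}=F_J[x]\,\xi_J[x](j)$. Hence $\sum c_e(\mathrm e^{f_i-b_e}-1)=0$. It follows that the first sum on the right-hand side of \eqref{eq:split} equals $\sum_ec_e\,\psi(f_i-b_e)$.

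Now fix $j\in\Omega$, and consider all the transitions $e$ which end at $j$. Over these, $\sum c_e=q(j)\pi_j$ and, by \eqref{eq:balance},
\[
\sum c_e\mathrm e^{a_e}=\sum_{J\in\cJ\,:\,j\in J}F_J[x]\,\xi_J(j)=q(j)\pi_j\,\mathrm e^{f_j}.
\]
Hence $\sum c_e(\mathrm e^{a_e-f_j}-1)=0$. It follows that the second sum in \eqref{eq:split} equals $\sum_ec_e\,\psi(a_e-f_j)$.
\end{proof}

Let us introduce
\[
Q=\sum_{e=(i,j)\in\cE}c_e\big(\Lambda(f_i-b_e)+\Lambda(b_e-a_e)+\Lambda(a_e-f_j)\big).
\]
By Lemma~\ref{lem:identity} and \eqref{eq:elementary},
\begin{equation}\label{eq:Q}
Q\leq9\big(H(\xi)-H(\xi')\big),\qquad D(x)\leq3Q .
\end{equation}

The next lemma replaces the square by $\Lambda$ in \eqref{eq:poincare}. Its proof is the classical truncation argument, see e.g.\ \cite{BCLS}.

\begin{lem}[Truncated Poincar\'e inequality]\label{lem:truncated}
Let $J\in\cJ$, and let $m_J$ be a median of $f$ under $\xi_J^*$. Then
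\[
C_J\,\IE_J\big[\Lambda(f-m_J)\big]\leq\frac83K_J\sum_{e=(i,j)\in\cE_J}c_e\,\Lambda(f_i-f_j).
\]
\end{lem}

\begin{proof}
Let $\mathcal F$ be the family of functions $t\mapsto\min\big((\pm t-r)^+,1\big)$, with $r=0,1,2,\ldots$ For all $t,t'\in\IR$,
\begin{equation}\label{eq:layers}
\sum_{h\in\mathcal F}h(t)^2\geq\frac34\Lambda(t),\qquad
\sum_{h\in\mathcal F}\big(h(t)-h(t')\big)^2\leq\Lambda(t-t').
\end{equation}
Indeed, if $|t|=r+s$ with $r$ an integer and $s\in[0,1)$, the first sum is $r+s^2$. This equals $\Lambda(t)$ if $r=0$, and is at least $|t|-1/4$ otherwise. As for the second sum, the numbers $|h(t)-h(t')|$ add up to $|t-t'|$, and each is at most $\min(1,|t-t'|)$.

For $h\in\mathcal F$, the function $g=h(f-m_J)$ vanishes on a set of $\xi_J^*$-probability at least $1/2$. Hence $(\IE_J[g])^2\leq\IE_J[g^2]/2$, that is, $\IE_J[g^2]\leq2\Var_J(g)$. Apply \eqref{eq:poincare} to $g$, sum over $h$ and use \eqref{eq:layers}.
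\end{proof}

\begin{lem}[Bound on the entropy]\label{lem:logmgf}
Let $J\in\cJ$ and $g:\partial J\to\IR$. Then
\[
\ln\IE_J[\mathrm e^g]-\IE_J[g]\leq\frac3p\,\IE_J[\Lambda(g)].
\]
If $\max g\leq1$, the factor $3/p$ can be replaced by $1$.
\end{lem}

\begin{proof}
For $t\leq1$, one has $\psi(t)\leq\Lambda(t)$. If $\max g\leq1$, the inequality $\ln u\leq u-1$ thus bounds the left-hand side by $\IE_J[\psi(g)]\leq\IE_J[\Lambda(g)]$.

Otherwise, $\bar g=\max g$ satisfies $1<\bar g=\Lambda(\bar g)\leq\IE_J[\Lambda(g)]/p$. Since $\ln\IE_J[\mathrm e^g]\leq\bar g$ and $-g\leq1+\Lambda(g)$, the left-hand side is at most $2\bar g+\IE_J[\Lambda(g)]\leq(3/p)\,\IE_J[\Lambda(g)]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
\label{subsec:proof-global}

\begin{proof}
All the families $\xi^k$ are admissible, and \eqref{eq:decrease} follows from \eqref{eq:Q}. Since $H\geq0$, the series $\sum_kD(x^k)$ converges, so that $D(x^k)\to0$. The graph of transitions being connected, the oscillation of $\ln(x^k/\pi)$ tends to zero. As $x^k$ and $\pi$ are both probability vectors, $x^k\to\pi$.

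Consequently $\xi[x^k]\to\xi^*$, and the second line of \eqref{eq:cycle} gives $\xi^k\to\xi^*$. Finally, $H$ is continuous at $\xi^*$, vanishes there, does not increase along the iteration, and controls the distance to $\xi^*$ by Pinsker's inequality. Hence $\xi^*$ is stable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
\label{subsec:proof-rate}

\begin{proof}
\noindent\textbf{Step 1:} By the definition of $a_J$, one has $\xi_J/\xi_J^*=\mathrm e^{a_J}/\IE_J[\mathrm e^{a_J}]$. Therefore
\[
\mathcal H(\xi_J^*|\xi_J)=\ln\IE_J[\mathrm e^{a_J}]-\IE_J[a_J].
\]
This expression is unchanged if a constant is subtracted from $a_J$. With $m_J$ as in Lemma~\ref{lem:truncated}, Lemma~\ref{lem:logmgf} yields
\begin{equation}\label{eq:HSigma}
H(\xi)\leq\frac3p\,\Sigma,\qquad\Sigma=\sum_{J\in\cJ}C_J\,\IE_J\big[\Lambda(a_J-m_J)\big].
\end{equation}
Using successively \eqref{eq:elementary}, \eqref{eq:regroup}, Lemma~\ref{lem:truncated} and \eqref{eq:Q}, we get
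\begin{align*}
\Sigma&\leq2\sum_{e=(i,j)\in\cE}c_e\,\Lambda(a_e-f_j)+2\sum_{J\in\cJ}C_J\,\IE_J\big[\Lambda(f-m_J)\big]\\
&\leq2Q+\frac{16}3K\,D(x)\ \leq\ 2(1+8K)\,Q\ \leq\ 18(1+8K)\big(H(\xi)-H(\xi')\big).
\end{align*}
Together with \eqref{eq:HSigma}, this is the first inequality of the theorem.

\medskip
\noindent\textbf{Step 2:} By Theorem~\ref{thm:global}, the functions $f$ and $a_J$ associated with $\xi^k$ tend to zero, and so do the medians $m_J$. For large $k$, we thus have $\max(a_J-m_J)\leq1$ for all $J\in\cJ$. By Lemma~\ref{lem:logmgf}, \eqref{eq:HSigma} then holds without the factor $3/p$, which gives the second inequality.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:scales}}
\label{subsec:proof-cor}

\begin{proof}
Let $r_-$ and $r_+$ be the smallest and the largest positive rate of $r$. Below, $C$ denotes positive constants which depend only on $r$ and on the hierarchy. We call $l(i,j)$ the level of the transition $(i,j)$, and set $\cP_{L+1}=\{\Omega\}$.

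\medskip
\noindent\textbf{Step 1:} Let us show that $\min_i\pi_i\geq1/C$. Let $t>t'$ be two consecutive values taken by $\pi$, and let $B=\{i:\pi_i\geq t\}$. Let $l$ be the smallest integer such that $B$ is not a union of elements of $\cP_{l+1}$.

Then $B$ is a union of elements of $\cP_l$, so that every transition between $B$ and its complement has level at least $l$. Hence $\In_B(\pi)\leq m\,t'\varepsilon_lr_+$. On the other hand, some element of $\cP_{l+1}$ meets both $B$ and its complement. By irreducibility it contains a transition leaving $B$, whose level is $l$. Hence $\Out_B(\pi)\geq t\,\varepsilon_lr_-$.

Since these two flows are equal, $t/t'\leq m\,r_+/r_-$. The claim follows.

\medskip
\noindent\textbf{Step 2:} All the transitions $e$ with $J(e)=J$ have the same level, say $l(J)$. The factor $\varepsilon_{l(J)}$ thus cancels in the entrance laws. By Step~1,
\[
p\geq1/C,\qquad C_J\leq C\varepsilon_{l(J)},\qquad H(\xi^0)\leq C .
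\]
Take for $\cE_J$ the set of transitions inside $J$. They connect $J$ and have level less than $l(J)$, so that $c_e\geq\varepsilon_{l(J)}/C$ for each of them. Hence \eqref{eq:poincare} holds with $K_J\leq C$, and $K\leq C$.

\medskip
\noindent\textbf{Step 3:} Theorems~\ref{thm:global} and~\ref{thm:rate} now give $D(x^k)\leq C\mathrm e^{-k/C}$. Moreover, $c_e\geq\varepsilon_L/C$ for all $e\in\cE$. For $k\geq C\ln(2/(\eta\varepsilon_L))$, with a larger $C$, the function $f=\ln(x^k/\pi)$ therefore satisfies $\Lambda(f_i-f_j)\leq(\eta/n)^2$ for every transition $(i,j)$. This means that $|f_i-f_j|\leq\eta/n$, so that the oscillation of $f$ is at most $\eta$. Since $\min f\leq0\leq\max f$, the proof is complete.
\end{proof}

\end{document}
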